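\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\WL}{WL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\CL}{\mathsf C}

\begin{document}

\title{The WL-dimension of vertex-transitive graphs of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Weisfeiler-Leman dimension of the vertex-transitive graphs of order $p^k$, where $k$ is fixed and $p$ runs over the primes, is bounded if and only if $k\le 2$. For $k=3$ it can exceed $cp^{1/6}$. It is also unbounded for Cayley graphs over the elementary abelian groups of order $p^8$. The upper bound is obtained from the archimedean and $p$-adic properties of Schur rings over $\F_p^2$, without classifying these rings.
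\end{abstract}

\maketitle

\section{Introduction}

In this paper graphs are finite and may be directed. Two graphs are \emph{$\WL_m$-equivalent} if the $m$-dimensional Weisfeiler-Leman algorithm does not distinguish them. The \emph{$\WL$-dimension} of a graph $\cG$ is the least $m$ for which every graph $\WL_m$-equivalent to $\cG$ is isomorphic to~$\cG$. A constant bound on the $\WL$-dimension in a class of graphs gives a combinatorial polynomial-time isomorphism test between a member of the class and an arbitrary graph.

Ponomarenko~\cite{Pon} proved that circulant graphs of prime power order have $\WL$-dimension at most~$3$. For circulants of arbitrary order $n$ the dimension is unbounded~\cite{WRP}. The examples in~\cite{WRP} have orders with many prime factors, and non-isomorphic circulants are always distinguished in dimension $\Omega(n)+3$, where $\Omega(n)$ counts the prime factors with multiplicity~\cite{WP}.

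Much less is known when the transitive group is not cyclic. Ryabov~\cite{Ry} treated $C_p\times C_{p^k}$ for $p\in\{2,3\}$, relative to the class of abelian Cayley graphs. Fuhlbr\"uck, K\"obler, Ponomarenko and Verbitsky~\cite{FKPV} showed that the algorithm recognizes vertex-transitivity on a prime number of vertices, but that no fixed dimension does so for all orders divisible by~$16$. These results leave open whether it is the cyclic group or the arithmetic of the order that keeps the dimension small.\medskip

{\bf Question:} {\it for which $k$ is the $\WL$-dimension of the vertex-transitive graphs of order $p^k$ bounded independently of the prime $p$?}\medskip

Our main result answers this question completely.

\begin{theorem}\label{main}
For a positive integer $k$, the following statements are equivalent:
\begin{enumerate}
\item the $\WL$-dimension of the vertex-transitive graphs of order $p^k$ is bounded by a number not depending on the prime~$p$;
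\item there is $m$ such that, for every prime $p$, no vertex-transitive graph of order $p^k$ is $\WL_m$-equivalent to a graph that is not vertex-transitive;
\item $k\le2$.
\end{enumerate}
\end{theorem}

The case $k=1$ is covered by~\cite{Pon}. The rest follows from the next two theorems, of which the first takes up most of the paper.

\begin{theorem}\label{upper}
There is an absolute constant that bounds the $\WL$-dimension of every vertex-transitive graph of order $p^2$, $p$ a prime.
\end{theorem}

\begin{theorem}\label{cube}
There is $c>0$ such that for every large prime $p$, some undirected Cayley graph over the Heisenberg group of order $p^3$ is $\WL_m$-equivalent, for all $m\le cp^{1/6}$, to a graph that is not vertex-transitive.
\end{theorem}

Theorem~\ref{upper} covers the Paley and Peisert graphs of order $p^2$ and the graphs of all nets contained in the affine plane over~$\F_p$. These graphs are strongly regular, and for strongly regular graphs in general the dimension can be logarithmic in the order~\cite{SRG}.

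Commutativity of the group does not restore boundedness. Unlike for cyclic groups, even the two conditions ``prime power order'' and ``boundedly many prime factors'' together are not enough.

\begin{theorem}\label{abelian}
There is $c>0$ such that for every large prime $p$, some undirected Cayley graph over the additive group of $\F_p^8$ has $\WL$-dimension at least $c\log p$.
\end{theorem}

We now outline the proof of Theorem~\ref{upper}. The new case is that of a Cayley graph over $V=\F_p^2$. The argument of~\cite{Pon} rests on the Leung--Man description of Schur rings over cyclic groups, and we know of no such description for~$V$. Here every partition of the $p+1$ directions yields a Schur ring, and many of these rings do not come from permutation groups. So instead of classifying the rings, we show that outside a few degenerate cases the algorithm recovers enough of the affine plane to tell all points apart. By Lemma~\ref{line}, a line is recovered from any small definable set that contains many of its points.

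Such sets are found in two ways. If the Schur ring separates some directions from the others, we use an uncertainty principle for functions that lie in an eigenspace of a net and are supported on the neighbourhood of a point (Section~\ref{nets}). If it does not, we take a definable operator that commutes with dilations, and project onto its eigenvalues that are $p$-adic units. The characters of $\F_p^*$ that occur in the image fill two thirds of a circle at most. This forces the projector to have large entries on the graph of a dilation, which gives either a line or many individualized points (Section~\ref{oneclass}).

Several ingredients are borrowed. Viewing a Schur ring modulo $p$ as a ring of polynomials is Wielandt's method~\cite{Wi69}. Bounding the rank of a matrix of roots of unity by reduction modulo $p$ is familiar from Chebotar\"ev's theorem, see~\cite{Tao}. The eigenspace spanned by the lines of a net was studied in~\cite{AGLY}. The lower bounds follow the scheme of~\cite{CFI,ABD}, in which a linear system is inconsistent but locally consistent. What has to be supplied is a system with a transitive group of the prescribed order, and the sources for our two systems are given in Section~\ref{lower}.

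Two things are not settled here. We make no attempt to find the best constant in Theorem~\ref{upper}, and the one given by the proof is very large. We also do not know whether Theorem~\ref{abelian} holds for $\F_p^d$ with $3\le d\le7$.

\section{Preliminaries}

\subsection{Notation}
The phrase ``$p$ is large'' means that $p$ exceeds a suitable absolute constant. We write $1_S$ for the indicator of a set $S$, and $\delta_0$ for $1_{\{0\}}$. For a function $f$ on a vector space over $\F_p$ and a linear form $\xi$, put $\hat f(\xi)=\sum_xf(x)e^{2\pi i\xi(x)/p}$. Convolution is denoted by~$*$. Characters of $\F_p^*$ take the value $0$ at~$0$. A function $f$ is \emph{$\chi$-homogeneous} if $f(\lambda x)=\chi(\lambda)f(x)$ for all $\lambda\in\F_p^*$. The divisor function and Euler's function satisfy $\tau(n)=n^{o(1)}$ and $\varphi(n)=n^{1-o(1)}$.

\subsection{Counting logic}
Let $\CL^m$ be first-order logic with counting quantifiers and $m$ variables. For $m\ge3$, two graphs are $\WL_{m-1}$-equivalent if and only if they satisfy the same sentences of~$\CL^m$, see~\cite{CFI}. This holds if and only if Duplicator wins the bijective $m$-pebble game on them~\cite{He}. In a round of this game, Spoiler lifts a pair of pebbles, Duplicator names a bijection between the vertex sets, and Spoiler puts the pair on a vertex and its image. Duplicator has to keep the pebbled map a partial isomorphism. We say that $\CL^m$ \emph{identifies} $\cG$ if every graph satisfying the same $\CL^m$-sentences is isomorphic to~$\cG$.

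\subsection{Definability}
Fix $m$ and a graph $\cG$ with vertex set $\Omega$. Two tuples of vertices have the same \emph{type} if they satisfy the same formulas of~$\CL^m$. A function on $\Omega^r$ is \emph{definable} if it is constant on each type, and a relation is definable if its indicator is. Since $\Omega$ is finite, a definable relation is the solution set of one formula.

A function is \emph{definable over} a tuple $\bar a$ if it is obtained from a definable function by substituting $\bar a$ for some arguments. We write $x\equiv_{\bar a}y$ if $(\bar a,x)$ and $(\bar a,y)$ have the same type. The tuple $\bar a$ \emph{names} $x$ if the $\equiv_{\bar a}$-class of $x$ is a singleton.

The following standard rules hold as long as fewer than $m$ arguments, parameters included, are involved in each step. The number of steps is irrelevant, because variables can be reused.
\begin{enumerate}
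\item[(D1)] Pointwise operations, rearrangement of arguments, and summation over an argument preserve definability.
\item[(D2)] The complex $\Omega\times\Omega$ matrices definable over $\bar a$ form an algebra closed under taking adjoints. With a matrix $M$, this algebra contains the orthogonal projectors onto its image and kernel, since these are polynomials in $MM^*$ and $M^*M$.
\item[(D3)] Suppose that a structure is definable over $\bar a$, its elements being vertices or the classes of an equivalence relation with classes of equal size. Then whatever is expressible in this structure with few variables is definable over~$\bar a$.
\end{enumerate}
No step in Sections~\ref{plane}--\ref{finish} involves more than $250$ arguments. In those sections we fix $m=300$.

\begin{lemma}\label{names}
If a tuple of length at most $m-3$ names all vertices of $\cG$, then $\CL^m$ identifies~$\cG$.
\end{lemma}
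\begin{proof}
For each vertex $v$, take a formula that defines $v$ over the tuple. One sentence of $\CL^m$ says that, for some tuple, these formulas define distinct vertices that exhaust the graph and are adjacent as in~$\cG$.
\end{proof}

\subsection{Prime order}
We need the following consequence of the theory of circulant schemes.

\begin{lemma}\label{prime}
Let $c$ be a function on $\F_p$ that is not constant on $\F_p^*$, and give the pair $(x,y)$ the color $c(y-x)$. Then there are two points over which every point of this structure is defined by a formula with at most five variables.
\end{lemma}
\begin{proof}
The coherent closure of the coloring is a nontrivial circulant scheme of prime degree, and hence is normal. By \cite[Theorem~6.1 and Corollary~6.2]{EP}, see also \cite[Section~6]{Pon}, its extension with respect to a point $\alpha$ is partly regular. This means that for some point $\beta$, the pairs $(\beta,x)$, $x\in\F_p$, lie in pairwise distinct basis relations of the extension. These relations are defined over $\alpha$ with three further variables.
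\end{proof}

\section{Cayley graphs over the affine plane}\label{plane}

In Sections~\ref{plane}--\ref{oneclass}, the prime $p$ is large and $\cG$ is a Cayley graph over $V=\F_p^2$.

\subsection{The Schur ring}
Let $\cA$ be the space of all $f:V\to\mathbb C$ for which $f(y-x)$ is a definable function of $(x,y)$. Translations are automorphisms of $\cG$, so $\cA$ consists exactly of the functions definable over~$0$. By (D1), it is a Schur ring. Its \emph{basic sets} are the classes of $\equiv_0$. Schur's theorem on multipliers \cite[Theorem~23.9]{Wi64} says that $\lambda B$ is a basic set whenever $B$ is one and $\lambda\in\F_p^*$. Put
$$
\Gamma=\{x\mapsto\lambda x+v:\ \lambda\in\F_p^*,\ v\in V\}.
$$
Every element of $\Gamma$ takes the arc set of $\cG$ to a definable relation. By induction on formulas, it takes every definable relation to a definable one. Thus \emph{$\Gamma$ permutes the types}, although it need not consist of automorphisms.

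A \emph{direction} is a line through $0$. For a set $D$ of directions, let $N(D)$ be their union. Call two directions equivalent if some basic set other than $\{0\}$ meets both. By Schur's theorem, this is an equivalence relation. We refer to its classes simply as \emph{classes}.

Let $D$ be a class, $B$ a basic set in $N(D)\setminus\{0\}$, and $K$ the stabilizer of $B$ in~$\F_p^*$. The sets $\lambda B$ partition $N(D)\setminus\{0\}$. This gives the following statement.

\begin{lemma}\label{classes}
In the above notation:
\begin{enumerate}
\item $1_{N(D)}\in\cA$, and every dilation-invariant function in $\cA$ is constant on $N(D)\setminus\{0\}$;
\item for each character $\chi$ trivial on $K$, the ring $\cA$ contains a $\chi$-homogeneous function $f_\chi$ that equals $1$ on $B$ and has support $N(D)\setminus\{0\}$. Every $\chi$-homogeneous function in $\cA$ supported in this set is a multiple of~$f_\chi$.
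\end{enumerate}
\end{lemma}

\subsection{Detecting a line}
Put $\varepsilon=1/250$. For a ternary relation $T$ on $V$, put $T(a,b)=\{z:\ (a,b,z)\in T\}$.

\begin{definition}
A definable $\Gamma$-invariant ternary relation $T$ \emph{detects} a direction $L$ if for distinct $a,b\in L$,
$$
|T(a,b)|\le p^{9/5}\quad\text{and}\quad|T(a,b)\cap L|\ge p^{1-\varepsilon}.
$$
\end{definition}

The stabilizer $\Gamma_L$ of $L$ acts regularly on the ordered pairs of distinct points of~$L$. So it suffices to check these inequalities for one pair. The group $\Gamma_L$ also acts regularly on $V\setminus L$.

\begin{lemma}\label{line}
If some relation detects $L$, then $L$ is definable over a tuple of length~$40$.
\end{lemma}
\begin{proof}
Let $T$ detect $L$. By the regularity of the two actions of $\Gamma_L$, a point outside $L$ belongs to $T(a,b)$ for at most $p^{9/5}$ pairs $(a,b)$ of distinct points of~$L$. So for a random such pair, it belongs to $T(a,b)$ with probability at most $2p^{-1/5}$. A point of $L$ belongs to $T(a,b)$ with probability at least $p^{-\varepsilon}$.

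Take $20$ independent random pairs, and let $S$ be the intersection of the corresponding sets $T(a,b)$. The expectation of $|S\cap L|-p|S\setminus L|$ is at least
$$
p^{1-20\varepsilon}-p^3(2p^{-1/5})^{20}\ge p^{1-21\varepsilon}.
$$
Hence we can fix the pairs so that $S\subseteq L$ and $|S|\ge p^{1-21\varepsilon}$.

For $X\subseteq L$, let $X^+$ be the set of points lying in $T(a,b)$ for more than $p^{9/5}$ pairs of distinct points $a,b\in X$. Then $X^+\subseteq L$, and $X^+$ is definable over any tuple over which $X$ is. It remains to prove that $S^{++}=L$.

Identify $L$ with $\F_p$. Let $\Lambda$ be the set of $\lambda\ne0,1$ for which $(1-\lambda)a+\lambda b\in T(a,b)$. This set does not depend on the distinct points $a,b\in L$, and $|\Lambda|\ge p^{1-2\varepsilon}$. For $z\in L$, let $n(z)$ be the number of triples $(\lambda,a,b)\in\Lambda\times S\times S$ with $z=(1-\lambda)a+\lambda b$. The mean of $n$ is
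$$
\bar n=|\Lambda||S|^2/p\ge p^{2-44\varepsilon}.
$$
For $\xi\ne0$, the Cauchy--Schwarz inequality and Parseval's identity give
$$
|\hat n(\xi)|\le\sum_{\lambda\in\Lambda}\bigl|\widehat{1_S}((1-\lambda)\xi)\bigr|\,\bigl|\widehat{1_S}(\lambda\xi)\bigr|\le p|S|.
$$
Therefore $\sum_z(n(z)-\bar n)^2\le p^2|S|^2\le p^4$. So $n(z)<\bar n/2$ for at most $4p^{88\varepsilon}\le p/4$ points~$z$. At most $p$ of the triples counted by $n(z)$ have $a=b$, and the others are determined by $(a,b)$. Since $\bar n/2-p>p^{9/5}$, we get $|S^+|\ge3p/4$.

Finally, let $z\in L$ and $\lambda\in\Lambda$. There are $p-1$ pairs of distinct points with $z=(1-\lambda)a+\lambda b$, and each entry of such a pair determines the other. So at least $p/2-1$ of these pairs lie in~$S^+$. As $|\Lambda|(p/2-1)>p^{9/5}$, we have $z\in S^{++}$.
\end{proof}

\section{Nets}\label{nets}

In this section, $D$ is a union of classes, $d=|D|$, and
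\begin{equation}\label{range}
3\le d\le(p+1)/2.
\end{equation}
Put $N=N(D)$. Let $E$ be the span of the indicators of all lines whose direction is in~$D$. For $a\in V$, let $W_a$ be the space of functions in $E$ that vanish outside $a+N$.

\subsection{An uncertainty principle}
The space $W_0$ contains the indicators of the $d$ directions in~$D$. We show that it is not much larger than their span.

\begin{lemma}\label{uncertainty}
$\dim W_0\le13\,d\,\tau(p-1)$.
\end{lemma}
\begin{proof}
For $L\in D$, choose a linear form $\xi_L$ with kernel~$L$. The space $W_0$ is the direct sum of its $\chi$-homogeneous parts $W^\chi$. For trivial $\chi$, the corresponding part of $E$ is spanned by $1$ and the $1_L$, $L\in D$. Hence $\dim W^\chi=d$ in this case.

Let $\chi$ have order $e>1$. The $\chi$-homogeneous part of $E$ is spanned by the $d$ functions $\chi(\xi_L(x))$. Thus $\dim W^\chi\le d-\rho$, where $\rho$ is the rank of the matrix $(\chi(\xi_L(v)))$. Here $L\in D$, and $v$ runs over representatives of the $p+1-d$ directions outside~$D$.

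Let $u$ be the largest integer not exceeding $e/2$ and coprime to~$e$. It equals $1$ for $e=2$. Otherwise it equals $(e-1)/2$, $e/2-1$, or $e/2-2$, according as $e$ is odd, $e\equiv0$, or $e\equiv2\pmod4$. In all cases $u\ge e/6$ and $u\ge e/2-2$. Put $j=u(p-1)/e$. The map $t\mapsto t^j$ has the same kernel as $\chi$. So there is a ring homomorphism from $\Z[e^{2\pi i/e}]$ to $\F_p$ that takes $\chi(t)$ to $t^j$ for all~$t$. It follows that $\rho$ is at least the rank of $(\xi_L(v)^j)$ over~$\F_p$.

Since $j<p$, the binary forms $\xi_L^j$ span a space of dimension $\min\{d,j+1\}$, by the Vandermonde determinant. Since $p+1-d\ge(p+1)/2>j$, no nonzero form of degree $j$ vanishes at all the points~$v$. Consequently,
$$
\dim W^\chi\le\max\{0,d-j-1\}.
$$
This is zero if $d\le(p-1)/6$, and is always at most $(p-1)/2-j\le2(p-1)/e$. There are at most $e$ characters of order $e$. So if $d>(p-1)/6$, the nontrivial characters contribute at most $2(p-1)\tau(p-1)\le12\,d\,\tau(p-1)$.
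\end{proof}

\subsection{Recovering the plane}
We use the theorem of R\'edei and Megyesi, see~\cite{LS}: a set of $p$ points in $\F_p^2$ that is not a line determines at least $(p+3)/2$ directions.

\begin{theorem}\label{netthm}
If some union of classes satisfies~\eqref{range}, then a tuple of four points names all points of~$V$.
\end{theorem}
\begin{proof}
The matrix whose $(x,y)$-entry counts the lines through $x$ and $y$ with direction in $D$ is definable, and its image is~$E$. Let $P_E$ be the orthogonal projector onto $E$, and let $Q_a$ be multiplication by $1_{a+N}$. Then $W_a$ is the kernel of $(I-P_E)+(I-Q_a)$. By (D2), the orthogonal projector $P_a$ onto $W_a$ is definable over~$a$. It is real and symmetric, and $P_a(x,y)$ is a $\Gamma$-invariant, hence also a definable, function of $(a,x,y)$. Put
$$
T(a,b)=\{z:\ P_a(b,z)\ge1/(2p)\}.
$$

For $L\in D$, the number $\kappa_L=P_0(b,b)$ does not depend on $b\in L\setminus\{0\}$. We have $(p-1)\sum_L\kappa_L\le\dim W_0$, and $d\le3(d-2)$. So by Lemma~\ref{uncertainty}, at least three directions $L\in D$ satisfy
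$$
\kappa_L\le39\,\tau(p-1)/(p-1)\le p^{\varepsilon-1}/4.
$$
Take such an $L$ and $b\in L\setminus\{0\}$. Since $\sum_zP_0(b,z)^2=\kappa_L$, we have $|T(0,b)|\le4p^2\kappa_L\le p^{9/5}$. Since $1_L\in W_0$, we have $\sum_{z\in L}P_0(b,z)=1$. The points of $T(0,b)\cap L$ contribute at least $1/2$ to this sum. By Cauchy--Schwarz, $|T(0,b)\cap L|\ge1/(4\kappa_L)\ge p^{1-\varepsilon}$. Thus $T$ detects~$L$.

By Lemma~\ref{line}, each of the three directions has the form $\theta(\bar a)=\{z:\ (\bar a,z)\in\theta\}$ for some definable relation~$\theta$. For these three relations, consider all the sets $\theta(\bar b)$ that have exactly $p$ points and have all their differences in~$N$. By~\eqref{range} and the R\'edei--Megyesi theorem, they are lines. They form a translation-invariant family containing our three directions. The relation ``$x,y,z$ lie on a line of this family'' is definable without parameters.

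Choose coordinates in which the three directions are spanned by $(1,0)$, $(0,1)$ and $(1,1)$. Let $\bar a$ consist of these points and $(0,0)$. Parallel lines are equal or disjoint, so each of the three parallel classes is an equivalence relation definable over~$\bar a$. Hence the set of points named by $\bar a$ is closed under intersecting lines of these directions through its points. If it contains $(i,0)$, then it contains $(i,1)$, $(i-1,0)$ and $(0,-i)$. So it contains both axes, and therefore all of~$V$.
\end{proof}

\section{One class of directions}\label{oneclass}

In this section, all directions form one class and $V\setminus\{0\}$ is not a basic set. In the notation of Lemma~\ref{classes}, the index $e=|\F_p^*:K|$ is then greater than~$1$. Every definable $\Gamma$-invariant function of two distinct points is constant.

\subsection{Reduction modulo $p$}
Let $\chi\ne1$ be trivial on $K$, and let $f=f_\chi$. Then $f(0)=0$, the other values of $f$ are roots of unity, and $\sum_xf(x)=0$. The left-hand side of the next formula is a dilation-invariant function of $h$, lies in $\cA$, and has sum zero. Therefore
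\begin{equation}\label{flat}
\sum_xf(x)\overline{f(x-h)}=p^2\delta_0(h)-1.
\end{equation}

Put $\zeta=e^{2\pi i/(p-1)}$, and let $\gamma$ be a generator of $\F_p^*$. Let $\omega$ be the character with $\omega(\gamma)=\zeta$. Let $\fp$ be the kernel of the homomorphism $\Z[\zeta]\to\F_p$ taking $\zeta$ to~$\gamma$. Thus $\omega(t)\equiv t\pmod\fp$.

\begin{lemma}\label{degree}
There is an integer $j$ with $(p-1)/3\le j\le2(p-1)/3$ such that $\chi=\omega^j$ is trivial on $K$, and $f_\chi$ is given modulo $\fp$ by a binary form of degree~$j$.
\end{lemma}
\begin{proof}
Take $j=(p-1)/2$ if $e$ is even, and $j=(e-1)(p-1)/(2e)$ if $e$ is odd. Both $j$ and $p-1-j$ lie in the required range, and they correspond to $f=f_\chi$ and to~$\bar f$.

For a nonzero linear form $\xi$, put $R(\xi)=\sum_{\xi(x)=1}f(x)$. By homogeneity, $\hat f(\xi)$ is the product of $R(\xi)$ and the Gauss sum of~$\chi$. By~\eqref{flat}, $|\hat f(\xi)|=p$. Hence
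$$
R(\xi)\overline{R(\xi)}=p.
$$
The $e$th convolution power of $f$ lies in $\cA$ and is dilation-invariant, so it is a linear combination of $\delta_0$ and~$1$. It follows that $R(\xi)^e$ does not depend on~$\xi$. So either all the numbers $R(\xi)$ lie in $\fp$, or all their complex conjugates do. Replacing $f$ by $\bar f$ and $j$ by $p-1-j$ if necessary, we may assume the former.

Now the reduction $g$ of $f$ has sum zero on every line; for lines through $0$ this follows from $\chi\ne1$. So $g$ is orthogonal to $\xi^i$ for all $\xi$ and all $i\le p-1$. These powers span the polynomials of degree at most $p-1$. The orthogonal complement of this space is the space of polynomials of degree at most $p-2$, by the duality of Reed--Muller codes. Since $g(\lambda x)=\lambda^jg(x)$, the polynomial $g$ is a form of degree~$j$.
\end{proof}

\subsection{The unit eigenvalues}
Let $U(a,b)$ be the union of the $\equiv_{(a,b)}$-classes of size at most $p^{3/2}$. This is a definable $\Gamma$-invariant ternary relation. The following lemma is the main step.

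\begin{lemma}\label{unit}
For each generator $\gamma$ of $\F_p^*$, there is $s\in\{1,2,3,4\}$ such that $\gamma^sx\in U(0,x)$ for at least $(p^2-1)/42$ nonzero points~$x$.
\end{lemma}
\begin{proof}
Take $j$, $\chi$ and $f=f_\chi$ as in Lemma~\ref{degree}. Define a matrix $M$ and operators $\rho_\lambda$ by
$$
M(x,y)=f(x-y)\overline{f(y)},\qquad(\rho_\lambda h)(x)=h(\lambda x).
$$
The matrix $M$ is definable over $0$ and commutes with every $\rho_\lambda$, $\lambda\in\F_p^*$. So it preserves the space $H_i$ of $\omega^i$-homogeneous functions, $0\le i\le p-2$. As coordinates in $H_i$, use the values at representatives of the directions, together with the value at $0$ if $i=0$. Then the restriction $M_i$ of $M$ to $H_i$ has entries in $\Z[\zeta]$.

Modulo $\fp$, each column of $M$ is a polynomial of degree at most~$j$. Such a polynomial is zero if it is homogeneous of weight $i$ with $j<i\le p-2$. Hence
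\begin{equation}\label{gap}
M_i\equiv0\pmod\fp\qquad\text{for }j<i\le p-2.
\end{equation}
On the other hand,
$$
\sum_i\omega(\lambda)^i\tr M_i=\tr(\rho_\lambda M)=\sum_xf((\lambda-1)x)\overline{f(x)}=(p^2-1)\chi(\lambda-1).
$$
Modulo $\fp$, this says that $\sum_i(\tr M_i)\lambda^i=-(\lambda-1)^j$ for all $\lambda\in\F_p^*$. Both sides have degree at most $p-2$, so
\begin{equation}\label{trace}
\tr M_i\equiv\pm\binom ji\not\equiv0\pmod\fp\qquad\text{for }0\le i\le j.
\end{equation}

Fix a prime above $\fp$ in the ring of all algebraic integers. Let $H$ be the sum of the generalized eigenspaces of $M$ for the eigenvalues that do not lie in this prime. Put $u_i=\dim(H\cap H_i)$ and $r=\dim H=\sum_iu_i$. By \eqref{gap} and~\eqref{trace}, $u_i=0$ for $i>j$, and $u_i\ge1$ for $i\le j$. In particular, $r>p/3$.

The space $H$ is the image of a polynomial in~$M$. So by (D2), the orthogonal projector $\Pi$ onto $H$ is definable over~$0$. It commutes with the unitary operators $\rho_\lambda$, and
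$$
\sum_x\Pi(\gamma^sx,x)=\tr(\rho_{\gamma^s}\Pi)=\sum_{i\le j}u_i\zeta^{is}.
$$
We claim that this sum has modulus at least $r/20$ for some $s\in\{1,2,3,4\}$. Consider the Fej\'er kernel
$$
F(t)=1+2\sum_{s=1}^4\Bigl(1-\frac s5\Bigr)\cos st=\frac15\Bigl(\frac{\sin(5t/2)}{\sin(t/2)}\Bigr)^2.
$$
For $0\le i\le j$, the number $t_i=2\pi i/(p-1)-5\pi/3$ lies in $[-5\pi/3,-\pi/3]$, whence $F(t_i)\le4/5$. Therefore
$$
\frac r5\le\sum_iu_i(1-F(t_i))\le4\max_{1\le s\le4}\Bigl|\sum_iu_i\zeta^{is}\Bigr|,
$$
which proves the claim. Fix such an $s$ and put $\lambda=\gamma^s$. Since $\Pi(0,0)\le1$,
\begin{equation}\label{large}
\sum_{x\ne0}|\Pi(\lambda x,x)|\ge r/21.
\end{equation}

By Lemma~\ref{classes}(1), $\Pi(x,x)$ takes the same value $\kappa\le r/(p^2-1)$ for all $x\ne0$. As $\Pi$ is positive semidefinite, each term in~\eqref{large} is at most~$\kappa$. The terms smaller than $r/(42p^2)$ add up to at most $r/42$. So at least $(p^2-1)/42$ points $x\ne0$ satisfy $|\Pi(\lambda x,x)|\ge r/(42p^2)$.

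For such an $x$, the function $z\mapsto\Pi(z,x)$ is constant on the $\equiv_{(0,x)}$-class of $\lambda x$, and $\sum_z|\Pi(z,x)|^2=\kappa$. So this class has size at most
$$
\kappa\,(42p^2/r)^2=O(p^2/r)=O(p),
$$
which is less than $p^{3/2}$.
\end{proof}

\subsection{Naming the points}
We first name many points, and then all of them.

\begin{lemma}\label{many}
Some tuple of length at most $42$ names at least $p/2$ points.
\end{lemma}
\begin{proof}
The size of $U(a,b)$ is the same for all $a\ne b$. Denote it by $\mu p^2$.

Suppose first that $\mu<p^{-1/5}$. As $\gamma$ varies, Lemma~\ref{unit} produces at least $\varphi(p-1)/10$ distinct numbers $\lambda=\gamma^s$. For each of them, the condition $\lambda x\in U(0,x)$ depends only on the direction of $x$, and holds for at least $(p+1)/42$ directions. So some direction $L$ satisfies it for at least $\varphi(p-1)/420\ge p^{1-\varepsilon}$ values of~$\lambda$. Thus $U$ detects $L$, and $L$ is definable over $40$ points by Lemma~\ref{line}. The coloring $f_\chi(y-x)$ of the pairs of points of $L$, with $\chi\ne1$, satisfies the hypothesis of Lemma~\ref{prime}. By (D3), two more points suffice to name all of~$L$.

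Suppose now that $\mu\ge p^{-1/5}$. Choose a pair $(a,b)$ of distinct points of $V$ uniformly at random. Each point lies in $U(a,b)$ with probability~$\mu$. For $x\ne y$, let $q$ be the probability that $x\in U(a,b)$ and $x\equiv_{(a,b)}y$. This is a definable $\Gamma$-invariant function of $(x,y)$, and so is constant. Summing over $y$ gives $(p^2-1)q\le\mu p^{3/2}$, whence $q\le2\mu p^{-1/2}$.

Take five independent random pairs. A point is named by the resulting $10$-tuple if no other point is equivalent to it over each of the five pairs. Counting only the points that lie in all five sets $U(a,b)$, we see that the expected number of named points is at least
$$
p^2\mu^5-p^4q^5\ge p^2\mu^5(1-32p^{-1/2})\ge p/2.\qedhere
$$
\end{proof}

\begin{theorem}\label{onethm}
If all directions form one class and $V\setminus\{0\}$ is not a basic set, then a tuple of length at most $210$ names all points of~$V$.
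\end{theorem}
\begin{proof}
By Lemma~\ref{many}, for some $t\le42$ the set $\mathcal T$ of $t$-tuples that name at least $p/2$ points is nonempty. It is definable and $\Gamma$-invariant. Let $\bar a\in\mathcal T$, and let $S$ be the set of points named by~$\bar a$. With $f$ as in~\eqref{flat}, put
$$
G(x,y)=\sum_{b\in S}f(x-b)\overline{f(y-b)}.
$$
If $x\equiv_{\bar a}y$, then $f(x-b)=f(y-b)$ for all $b\in S$, and so $G(x,y)\ge|S|-1$. By~\eqref{flat},
$$
\sum_{x,y}|G(x,y)|^2=|S|(p^2-1)^2+|S|(|S|-1)\le|S|p^4.
$$
So there are at most $|S|p^4/(|S|-1)^2$ pairs with $x\equiv_{\bar a}y$.

For a random $\bar a\in\mathcal T$, the probability that $x\equiv_{\bar a}y$ is again the same for all $x\ne y$. By the above count, it is at most $3/p$. Since $p^4(3/p)^5<1$, there are five tuples in $\mathcal T$ that together separate all pairs of distinct points.
\end{proof}

\section{Graphs of order $p^2$}\label{finish}

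\subsection{The remaining cases}
We keep the notation of Section~\ref{plane}.

\begin{lemma}\label{oneout}
If there is a class of size $p$, then $\CL^m$ identifies~$\cG$.
\end{lemma}
\begin{proof}
Let $L=\{(x,0):\ x\in\F_p\}$ be the remaining direction. Then $1_L\in\cA$, so the partition into cosets of $L$ is definable. Apply Lemma~\ref{classes} to the class of size $p$, and let $e=|\F_p^*:K|$.

Suppose that $B$ is a union of cosets of~$L$. Then adjacency between distinct cosets depends only on the cosets. The quotient graph and the graph induced on each coset are circulants of prime order, and so are identified by $\CL^4$, see~\cite{Pon}. By (D3), all these facts are expressed by a sentence of $\CL^m$. This sentence determines $\cG$ up to isomorphism.

Suppose that $B$ is not a union of cosets of $L$. Then $e>1$. Let $\chi$ have kernel $K$, and put $f=f_\chi$. Since $B=\{v:\ f(v)=1\}$, the function $f$ is not $L$-invariant. By Lemma~\ref{classes}(2), the $L$-invariant function $1_L*f$ is a multiple of $f$, so it is zero. Let $\ell$ be a prime divisor of $e$, and put $\chi'=\chi^{e/\ell}$. We twice use the fact that a sum of $p$ roots of unity of order dividing $\ell$ is nonzero. Indeed, such a sum is congruent to $p$ modulo a prime above~$\ell$.

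First, $1_L*f_{\chi'}$ is nonzero, so it is a nonzero multiple of the function $(x,y)\mapsto\chi'(y)$. Hence the latter function lies in~$\cA$. By Lemma~\ref{prime} and (D3), every coset of $L$ is definable over a suitable pair of points.

Second, the $e$th convolution power of $f$ is a linear combination of $\delta_0$, $1_L$ and~$1$. So $\hat f^{\,e}$ is constant on the forms $\xi$ with $\xi|_L\ne0$. The constant is nonzero, because $\hat f$ vanishes on the other forms. Let $f'\in\cA$ be the $(e/\ell)$th convolution power of~$f$. On the forms with $\xi|_L\ne0$, the values of $\hat f'$ are a fixed nonzero number times $\ell$th roots of unity. So their sum over the $p$ forms with a given nonzero restriction to $L$ is nonzero. This sum is $p$ times a Fourier coefficient of $f'|_L$. Thus $f'|_L$ is a nonzero $\chi'$-homogeneous function. By Lemma~\ref{prime}, two more points suffice to name all of~$L$.

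If two distinct points $v,v'$ are still equivalent, then they lie in the same coset $C\ne L$, and $f(v-c)=f(v'-c)$ for all $c\in L$. Then $f$ has a nonzero period on $C$, and so is constant on~$C$. By homogeneity, $f$ is $L$-invariant, a contradiction. So all points are named, and Lemma~\ref{names} applies.
\end{proof}

\begin{lemma}\label{twoout}
If there is a class of size $p-1$, then $\CL^m$ identifies~$\cG$.
\end{lemma}
\begin{proof}
Take the two remaining directions as coordinate axes. The relation ``to lie in a common row or column'' is definable. Two related points together with the points related to both form a row or a column. So over $(0,0)$ and $(1,0)$, both the partition into rows and the partition into columns are definable.

Let $c(x,y)$ be the basic set containing $(x,y)$. Suppose that $c(x,y_0)$ is not constant on $x\ne0$ for some~$y_0$. Give the pair of columns with abscissas $x$ and $x'$ the color $c(x'-x,y_0)$. This coloring is definable once $(0,y_0)$ is added to the parameters, since it records the type of the pair $((x,0),(x',y_0))$. By Lemma~\ref{prime}, every column is definable over two more points. If there is no such $y_0$, then $c(x,y)$ depends on $x$ only through whether $x=0$. The same alternative holds for the rows.

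Thus, over a tuple of bounded length, $V$ is a definable $p\times p$ grid. For each of the two coordinates, either all its values are definable, or adjacency depends on it only through equality. A sentence of $\CL^m$ stating this, together with the adjacency rule, determines $\cG$ up to isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{upper}}
A graph of order $n$ is identified by $\CL^{n+1}$, so we may assume that $p$ is large. Let $\cG$ be vertex-transitive of order~$p^2$. It is well known~\cite{Ma} that $\cG$ is a Cayley graph over an abelian group. Indeed, a Sylow $p$-subgroup of its automorphism group is transitive. A central element $z$ of order $p$ in this subgroup, together with an element that permutes the $p$ orbits of $z$ cyclically, generates a transitive abelian group. If this group is cyclic, the $\WL$-dimension of $\cG$ is at most $3$ by \cite[Theorem~1.1]{Pon}. So let $\cG$ be a Cayley graph over $V$, and let $\nu$ be the largest size of a class.

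If $\nu=p+1$, then either $\cG$ is complete or empty, or Theorem~\ref{onethm} applies. The cases $\nu=p$ and $\nu=p-1$ are Lemmas~\ref{oneout} and~\ref{twoout}. If $\nu\le p-2$, then some union $D$ of classes satisfies~\eqref{range}:
\begin{itemize}
\item the complement of a largest class, if $\nu>(p+1)/2$;
\item a largest class, if $3\le\nu\le(p+1)/2$;
\item a union of classes with $3$ or $4$ directions in total, if $\nu\le2$.
\end{itemize}
So Theorem~\ref{netthm} applies. In view of Lemma~\ref{names}, in every case $\CL^{300}$ identifies~$\cG$.\qed

\section{Lower bounds}\label{lower}

\subsection{Graphs of linear systems}
Consider a system of linear equations $\ell_i=c_i$, $i\in I$, over~$\F_p$. Let $S_i$ be the set of variables occurring in $\ell_i$, and suppose that $1\le|S_i|\le a$. Define a graph $\cG(c)$ as follows. Its vertices are the pairs $(i,u)$, where $u:S_i\to\F_p$ satisfies the $i$th equation. Two vertices are adjacent if they give different values to a common variable. This construction goes back to~\cite{FGLSS}, and was applied to isomorphism of linear system graphs in~\cite{AMR}.

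An independent set contains at most one vertex for each $i$, and gives a common solution of the equations it meets. So $\cG(c)$ has an independent set of size $|I|$ if and only if the system is solvable. In particular, $\cG(c)\not\cong\cG(0)$ if it is unsolvable.

For $\sigma\in\F_p^I$, put $\ell_\sigma=\sum_i\sigma_i\ell_i$ and $c_\sigma=\sum_i\sigma_ic_i$. For $w\ge a$, let $\cD_w$ be the smallest subset of $\F_p^I$ with two properties. It contains the unit vectors. It also contains every linear combination $\sigma$ of two of its elements for which $\ell_\sigma$ involves at most $w$ variables. The next lemma is a form of the standard argument of~\cite{CFI,ABD}.

\begin{lemma}\label{game}
Suppose that $c_\sigma=0$ for every $\sigma\in\cD_w$ with $\ell_\sigma=0$. Then $\cG(0)$ and $\cG(c)$ satisfy the same sentences of $\CL^{\lfloor w/a\rfloor}$.
\end{lemma}
\begin{proof}
For a set $S$ of at most $w$ variables, let $\cD(S)$ consist of the $\sigma\in\cD_w$ for which $\ell_\sigma$ involves only variables of~$S$. This is a linear space. By the hypothesis, the equations $\ell_\sigma=c_\sigma$, $\sigma\in\cD(S)$, have a nonempty solution set $P_S\subseteq\F_p^S$.

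Let $S\subseteq S'$ and $|S'|\le w$. An equation in the variables of $S$ that holds on $P_{S'}$ has the form $\ell_\sigma=c_\sigma$ with $\sigma\in\cD(S')$, and then $\sigma\in\cD(S)$. So restriction maps $P_{S'}$ onto~$P_S$.

Duplicator maintains an assignment $t\in P_S$, where $S$ is the union of the sets $S_i$ over the pebbled equations. Each pebble on $(i,u)$ in $\cG(0)$ is matched by one on $(i,u+t|_{S_i})$ in $\cG(c)$. This is a partial isomorphism. When a pair of pebbles is lifted, she restricts $S$ and $t$ accordingly, and chooses for every $i$ an extension $t_i\in P_{S\cup S_i}$ of~$t$. She then plays the bijection $(i,u)\mapsto(i,u+t_i|_{S_i})$.
\end{proof}

\subsection{Order $p^3$}
Put $s=\lfloor\sqrt p\rfloor$ and $\Delta=y-sx+(s-1)\in\F_p[x,y]$. For an integer $R\ge0$, put $Q_R=\{(a,b)\in\Z^2:\ a,b\ge0,\ a+b\le R\}$. The following lemma uses the Wronskian argument of Brownawell and Masser~\cite{BM}.

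\begin{lemma}\label{sparse}
Let $\Phi\in\F_p[x,y]$ be a multiple of $\Delta$ with at most $w$ terms and of degree less than~$p$. Then the exponents of $\Phi/\Delta$ are covered by at most $w$ translates of~$Q_{w^2}$.
\end{lemma}
\begin{proof}
The substitution $y=sx-s+1$ turns $\Phi$ into a linear relation among the polynomials $g_i=x^{a_i}(sx-s+1)^{b_i}$, where $(a_i,b_i)$ are the exponents of~$\Phi$. This relation is a sum of at most $w$ minimal relations, and each of them corresponds to a multiple of~$\Delta$. So it suffices to cover the exponents by one translate when the relation among $g_1,\dots,g_r$ is minimal.

In this case, the Wronskians of any $r-1$ of the $g_i$ are nonzero scalar multiples of one polynomial~$W$. We have $W\ne0$. Indeed, the span of the $g_i$ has a basis with distinct degrees less than $p$, and the leading coefficient of its Wronskian is a nonzero multiple of a Vandermonde determinant. Put $C=\binom{r-1}2$. Omitting a suitable $g_i$ each time, we see that the orders of $W$ at $0$ and at $(s-1)/s$ are at least
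$$
\sum_ia_i-\min_ia_i-C\quad\text{and}\quad\sum_ib_i-\min_ib_i-C,
$$
and that $\deg W\le\sum_i(a_i+b_i)-\max_i(a_i+b_i)-C$. Hence
$$
\max_i(a_i+b_i)-\min_ia_i-\min_ib_i\le C.
$$
So $\Phi$ is a monomial times a polynomial of degree at most $C\le w^2$, and the same is true of $\Phi/\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cube}]
We use a finite version of Ledrappier's three-term system~\cite{Le}. The variables are $h(i)$, $i\in\F_p$, and the equations are
$$
h(i+s)-s\,h(i+1)+(s-1)h(i)=c_i,\qquad i\in\F_p,
$$
where $c_0=1$ and $c_i=0$ otherwise. The graphs $\cG(0)$ and $\cG(c)$ have order~$p^3$. Every affine function $h$ solves the homogeneous system, and these functions give all $p^2$ solutions of each homogeneous equation. So the additions of affine functions and the shifts of the index generate a regular group of automorphisms of $\cG(0)$. This is the Heisenberg group.

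We have $\sum_i\ell_i=0$ and $\sum_ii\,\ell_i=0$. The first identity shows that the system is unsolvable, while $h=0$ satisfies all equations but one. So the maximum independent sets of $\cG(c)$ have size $p-1$. If an assignment violates only the $i$th equation, then the two identities force $i=0$. Hence the vertices $(0,u)$ lie in no maximum independent set, and $\cG(c)$ is not vertex-transitive.

Put $w=\lfloor(s/4)^{1/3}\rfloor$ and $R=w^2$, so that $2w(R+1)<s$. Define $\pi:\Z^2\to\F_p$ by $\pi(a,b)=a+bs$. It is injective on every set in which each coordinate varies by less than~$s$.\medskip

{\bf Claim.} {\it Suppose that $\supp\sigma$ is covered by $2w$ translates of $\pi(Q_R)$, and that $\ell_\sigma$ involves $w'\le w$ variables. Then $\supp\sigma$ is covered by $w'$ such translates.}\medskip

Enlarge each of the given translates to the corresponding translate of $\pi(Q_{R+1})$, and join two of them if the enlarged sets meet. Split $\sigma$ according to the connected components. The linear forms of the parts involve disjoint sets of variables, so we may assume that there is only one component.

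Lift the enlarged translates to $\Z^2$ along a spanning tree. In the union of the lifts, each coordinate varies by at most $2w(R+1)<s$, so $\pi$ is injective on this union. Thus $\sigma$ lifts to a Laurent polynomial $\tilde\sigma$, and the terms of $\tilde\sigma\Delta$ correspond bijectively to the $w'$ variables of~$\ell_\sigma$. After multiplication by a monomial, $\tilde\sigma$ is a polynomial and $\tilde\sigma\Delta$ has degree less than $2s<p$. The claim now follows from Lemma~\ref{sparse}.\medskip

By induction, the support of every $\sigma\in\cD_w$ is covered by $w$ translates of $\pi(Q_R)$. The claim with $w'=0$ then shows that $\ell_\sigma=0$ implies $\sigma=0$. By Lemma~\ref{game}, the graphs $\cG(0)$ and $\cG(c)$ satisfy the same sentences of $\CL^{\lfloor w/3\rfloor}$. Since $w$ has order of magnitude $p^{1/6}$, we are done.
\end{proof}

\subsection{Elementary abelian groups}
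Austin~\cite{Au} showed that group cohomology gives nontrivial solutions of difference equations on abelian groups. We use a cohomology class that is nonzero, but is the square of a class that vanishes on every small subcomplex. That such a square cannot be seen through small pieces is the Lusternik--Schnirelmann argument, as used for width estimates in~\cite{Gr}. For the topological facts, see~\cite{Ha}.

\begin{proof}[Proof of Theorem~\ref{abelian}]
Take the join of five copies of the discrete set $\F_p$, numbered $0,\dots,4$. It is a $3$-connected simplicial complex of dimension~$4$. The additive group of $\F_p$ acts freely on it by simultaneous translation, preserving the order of the vertices in each simplex. The quotient $\cK$ is a $\Delta$-complex, and is the $4$-skeleton of a classifying space for this group.

Let $Y$ be an integral $2$-cocycle representing a generator of $H^2(\cK;\Z)\cong\Z/p\Z$, and let $y$ be its reduction modulo~$p$. In the cohomology of a cyclic group of order $p$ with coefficients in $\F_p$, the square of this class is nonzero. Restriction to the $4$-skeleton is injective in degree~$4$. So $c=y\smile y$ is not a coboundary on~$\cK$.

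Consider the unsolvable system $\delta g=c$, with one variable for each $3$-cell and one equation for each $4$-cell. The $4$-cells are the elements of $A=\F_p^5/\langle(1,1,1,1,1)\rangle$. Two of them have the same $i$th face if and only if their difference is a multiple of the $i$th basis vector~$e_i$. So the vertices of $\cG(0)$ are the pairs $(x,u)$ with $x\in A$, $u\in\F_p^5$ and $\sum_i(-1)^iu_i=0$. Two vertices $(x,u)$ and $(x',u')$ are adjacent if and only if $x-x'\in\langle e_i\rangle$ and $u_i\ne u'_i$ for some~$i$. Thus $\cG(0)$ is a Cayley graph over~$\F_p^8$.

Let $w$ be the largest integer with $3^{4w}<p$. Call a subcomplex $B$ \emph{small} if it has at most $8w$ triangles. Each row of the coboundary matrix $C^1(B;\Z)\to C^2(B;\Z)$ has three nonzero entries, all equal to $\pm1$. By Hadamard's inequality, the minors of this matrix are less than $p$ in absolute value if $B$ is small. So its cokernel has no $p$-torsion. Since $pY$ is a coboundary, $Y|_B$ is a coboundary too. Thus $y=\delta\eta$ on $B$ for some $1$-cochain $\eta$ over~$\F_p$.

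For a $3$-cycle $z$ over $\F_p$ in a small subcomplex $B$, put
$$
v(z)=\langle\eta\smile y,z\rangle.
$$
This does not depend on $\eta$. Indeed, two choices differ by a cocycle $\xi$, and $\xi\smile y=-\delta(\xi\smile\eta)$ vanishes on cycles. It does not depend on $B$ either, as we see by restricting to the subcomplex generated by the support of~$z$. A cycle with at most $w$ cells generates a subcomplex with at most $4w$ triangles. So any two such cycles lie in a common small subcomplex, and $v$ is linear on their span.

A vector $\sigma\in\F_p^I$ is a $4$-chain, with $\ell_\sigma=\partial\sigma$ and $c_\sigma=\langle c,\sigma\rangle$. A single $4$-cell generates a small subcomplex, on which $c=\delta(\eta\smile y)$. Hence
$$
c_\sigma=v(\partial\sigma)
$$
for the unit vectors. By linearity and induction, this equality holds for all $\sigma\in\cD_w$. In particular, $\partial\sigma=0$ implies $c_\sigma=0$. By Lemma~\ref{game}, the non-isomorphic graphs $\cG(0)$ and $\cG(c)$ satisfy the same sentences of $\CL^{\lfloor w/5\rfloor}$. Since $w\ge\frac14\log_3p-1$, we are done.
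\end{proof}

\subsection{Proof of Theorem~\ref{main}}
A vertex-transitive graph of prime order is circulant. So (3) implies (1) by \cite[Theorem~1.1]{Pon} and Theorem~\ref{upper}. Clearly, (1) implies~(2).

Let $k\ge3$. Replace each of the two graphs in Theorem~\ref{cube} by the disjoint union of $p^{k-3}$ copies of it. The resulting graphs have order $p^k$ and are still $\WL_m$-equivalent for $m\le cp^{1/6}$. The first is vertex-transitive and the second is not. So (2) fails, and therefore (2) implies~(3).\qed

\end{document}
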